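# Landsman's induction theorem without decomposing Fock space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Landsman showed that Rieffel induction on Fock space, from $U(M)$ or from $U(M,N)$, produces irreducible representations of unitary groups. His proofs first decompose the whole Fock space under a dual pair. We give direct proofs that use no such decomposition. For $U(M)$, one application of Schur's lemma gives an explicit unitary intertwiner, in finite and infinite dimension at once. The case of $U(M,N)$ follows from the compact case and one Casimir identity.

## 1. The theorem and its known proofs

Inner products are linear in the first variable. Let $\omega$ and $\pi$ be unitary representations of a unimodular group $G$ on $\mathcal F$ and $V_\pi$, and let $L\subset\mathcal F$ be a dense subspace. Put $R=\omega\otimes\pi$ and

$$
(\Psi,\Phi)_0=\int_G (R(g)\Psi,\Phi)\,dg,\qquad \Psi,\Phi\in L\otimes V_\pi. \tag{1}
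$$

Suppose that these integrals converge absolutely and that the form is positive semidefinite. The *Rieffel-induced space* $\operatorname{Ind}\pi$ is the completion of $L\otimes V_\pi$ modulo the null space of (1). A unitary action that commutes with $\omega$ and preserves $L$ descends to $\operatorname{Ind}\pi$. For compact $G$ one takes $L=\mathcal F$ and normalized Haar measure, and then $\operatorname{Ind}\pi=(\mathcal F\otimes V_\pi)^G$.

For a partition $\mathsf m$, let $\ell(\mathsf m)$ be the number of its nonzero parts. For a separable Hilbert space $\mathcal H$, let $\mathcal H^{\mathsf m}$ be the Young-symmetrized tensor power of shape $\mathsf m$. Let $U_0(\mathcal H)$ be the group of unitaries $u$ with $u-1$ compact.

The main result of [L] has a compact half (Theorem 6 there) and a noncompact half (Theorem 7 there). We prove both.

**Theorem A.** *Let $G=U(M)$ act on the symmetric Fock space $\mathcal F=\exp(\mathcal H\otimes\mathbb C^M)$ through its natural right action. Let $\pi$ be irreducible with highest weight $\mathsf m=(m_1\ge\dots\ge m_M\ge0)$. Then $\operatorname{Ind}\pi\cong\mathcal H^{\mathsf m}$ as unitary representations of $U(\mathcal H)$. This space is irreducible under $U_0(\mathcal H)$ if $\dim\mathcal H\ge\ell(\mathsf m)$, and is zero otherwise.*

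For the second half, let $M,N\ge1$. Let $\mathcal F$ carry the oscillator representation of $U(k)\times U(M,N)$, and let $L$ be its space of polynomial vectors, as in [L]. Explicit formulas are given in §3.

**Theorem B.** *Let $G$ be $U(M,N)$ or a finite connected cover of it. Let $\pi$ be an irreducible unitary highest weight representation of $G$, with highest weight*

$$
\lambda=(m_1+k,\dots,m_M+k;\,-n_N,\dots,-n_1),\qquad m_i,n_j\in\mathbb R .
$$

*(i) Suppose that the integrals (1) converge absolutely. If $\mathsf m,\mathsf n$ are partitions with $\ell(\mathsf m)+\ell(\mathsf n)\le k$, then (1) is positive semidefinite, and $\operatorname{Ind}\pi$ is the Young (Cartan) product of $(\mathbb C^k)^{\mathsf m}$ and $\overline{(\mathbb C^k)^{\mathsf n}}$. This is the irreducible $U(k)$-module of highest weight*

$$
(m_1,\dots,m_{\ell(\mathsf m)},0,\dots,0,-n_{\ell(\mathsf n)},\dots,-n_1).
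$$

*In every other case $\operatorname{Ind}\pi=0$. In particular, this happens if one of $\lambda_1,\dots,\lambda_M$ is less than $k$ or is not an integer.*

*(ii) The integrals converge absolutely if $k\ge M+N$ and $\pi$ is in the discrete series. They converge absolutely for every $\pi$ if $k\ge 2(M+N)-1$.*

The range of interest in [L] is $k>M+N$, where the condition on lengths is automatic. Part (i) holds for every $k$ and $\pi$ for which the defining integrals exist.

### Previous proofs

Landsman proves Theorem A from Schur–Weyl duality for both $\mathbb C^M$ and $\mathcal H$. He gives a second proof from $(GL_k,GL_M)$ duality and a limit $k\to\infty$. Irreducibility is quoted from Kirillov and Ol'shanskii. For Theorem B he uses the Kashiwara–Vergne decomposition [KV], Repka's theorem on tensor products of holomorphic and antiholomorphic discrete series [R], and Harish-Chandra's Schwartz space.

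The shortest route I know from the literature is to quote the dual pair decomposition and apply Schur orthogonality. This is the viewpoint of theta lifting [Li1, Li2], whose relation to Rieffel induction is surveyed in [Ş]. On that route the decomposition contains the difficulty, since the induced spaces are its multiplicity spaces. Its standard proofs use double commutant theorems and invariant theory, character identities, or a determination of all joint highest weight vectors as products of minors [KV, H1, H2, GW].

### What is new

The theorems are Landsman's, apart from the explicit treatment of small $k$ and of convergence. The contribution is the proof. It neither uses nor reproves Schur–Weyl duality, the fundamental theorems of invariant theory, a character formula, a classification of joint highest weight vectors, or Repka's theorem.

* For Theorem A we write down the intertwiner, $e^A\otimes v\mapsto A^{\otimes d}v$ with $d=\sum m_i$. Identity (2) below shows that it is a multiple of an isometry.
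* For Theorem B we show that, modulo null vectors, everything lies in the kernel of one operator on $\mathcal H^{\mathsf m}\otimes\overline{\mathcal H^{\mathsf n}}$. Identity (4) shows that this kernel is the Young product or zero.

The ingredients have precedents. Identity (2) is a form of the character expansion of $e^{\operatorname{tr}X}$ [B], whose coefficients we do not need. Exponential vectors are used for Rieffel induction in [LW]. Harmonic polynomials are central to [KV, H1], and the passage from averaging to coinvariants is standard in Li's method. Traceless mixed tensors are described as the kernel of one operator in [Go]. The characterization of the Cartan product by the Casimir operator is classical; see [Ge, §4].

### Background used

Besides Schur's lemma, the Poincaré–Birkhoff–Witt theorem, and the Fock and Schrödinger models of the oscillator representation, we use the following textbook facts [GW, Kn].

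**(F1)** In a finite-dimensional $U(k)$-module, a highest weight vector of weight $\gamma$ generates an irreducible module $U_\gamma$. On it, $\sum_{a,b}E_{ab}E_{ba}$ acts by $c(\gamma)=\langle\gamma,\gamma+2\rho\rangle$, where $2\rho=(k-1,k-3,\dots,1-k)$. The product $U_\alpha\otimes U_\beta$ contains the Young product $U_{\alpha+\beta}$ once. For every other constituent $U_\gamma$, the weight $\alpha+\beta-\gamma$ is a nonempty sum of positive roots.

**(F2)** Let $G$ be as in Theorem B, with maximal compact subgroup $K$. In a unitary representation with finite $K$-multiplicities, in particular in an irreducible one, the $K$-finite vectors are analytic and form a module for the Lie algebra. All matrix coefficients of a discrete series representation lie in $L^2(G)$.

The convergence estimate in §4 also uses the formula for Haar measure in Cartan coordinates, which is stated there.

## 2. Proof of Theorem A

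### The spaces $\mathcal H^{\mathsf m}$

Put $d=\sum m_i$ and $\ell=\ell(\mathsf m)$. Index the factors of $\mathcal H^{\otimes d}$ by the boxes of the diagram $\mathsf m$. By definition, $\mathcal H^{\mathsf m}$ is the closed range of the operator that symmetrizes the rows and then antisymmetrizes the columns. (The opposite order gives the adjoint operator, and hence an equivalent representation by polar decomposition.)

By polarization, the row-symmetric tensors are the closed span of the vectors $\psi_1^{\otimes m_1}\otimes\dots\otimes\psi_\ell^{\otimes m_\ell}$. Hence $\mathcal H^{\mathsf m}$ is the closed span of the vectors

$$
[\psi_1,\dots,\psi_\ell]=\bigotimes_{\text{columns }C}\psi_1\wedge\dots\wedge\psi_{|C|}.
$$

Such a vector is nonzero exactly when the $\psi_i$ are linearly independent. So $\mathcal H^{\mathsf m}=0$ exactly when $\dim\mathcal H<\ell$.

Otherwise $\mathcal H^{\mathsf m}$ is irreducible, as follows. Gram–Schmidt orthonormalization changes $[\psi_1,\dots,\psi_\ell]$ only by a scalar, and $U_0(\mathcal H)$ is transitive on orthonormal $\ell$-tuples. So $\xi=[e_1,\dots,e_\ell]$ is cyclic, where $(e_i)$ is an orthonormal basis. In finite dimension $\xi$ is a highest weight vector of weight $\mathsf m$, and (F1) applies.

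In infinite dimension, let $p_k$ be the projection onto $(\mathbb C^k)^{\mathsf m}\subset\mathcal H^{\mathsf m}$, for $k\ge\ell$. If $T$ commutes with $U_0(\mathcal H)$, Schur's lemma for $U(k)$ gives $p_kTp_k=t\,p_k$. Here $t=(T\xi,\xi)/(\xi,\xi)$ does not depend on $k$. Since $p_k\to1$ strongly, $T=t$.

A bounded operator $A:\mathcal H_1\to\mathcal H_2$ induces $S(A)=A^{\otimes d}:\mathcal H_1^{\mathsf m}\to\mathcal H_2^{\mathsf m}$. Clearly $S(AB)=S(A)S(B)$ and $S(A^*)=S(A)^*$. By the above, we may take $V_\pi=(\mathbb C^M)^{\mathsf m}$ and $\pi(h)=S(h)$.

### The integral

We claim that there is a constant $c>0$ such that, for all complex $M\times M$ matrices $X$,

$$
I(X):=\int_{U(M)}e^{\operatorname{tr}(Xh^{-1})}S(h)\,dh=c\,S(X). \tag{2}
$$

For unitary $X$, invariance of Haar measure gives $I(X)=S(X)I(1)=I(1)S(X)$. By Schur's lemma $I(1)$ is a scalar $c$, so (2) holds on $U(M)$. Both sides are entire in $X$, so (2) holds everywhere. (If an entire function $f$ vanishes on $U(M)$, then $f\circ\exp$ vanishes on the real form $\mathfrak u(M)$, and so $f=0$.) Finally,

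$$
c\dim V_\pi=\operatorname{tr}I(1)=\sum_{p\ge0}\frac1{p!}\int\overline{(\operatorname{tr}h)^p}\,\operatorname{tr}S(h)\,dh>0,
$$

because the $p$-th integral is the multiplicity of $V_\pi$ in $(\mathbb C^M)^{\otimes p}$, which is positive for $p=d$.

### The intertwiner

Identify $\mathcal H\otimes\mathbb C^M$ with $\operatorname{Hom}(\mathbb C^M,\mathcal H)$. The exponential vectors $e^A=\bigoplus_p A^{\otimes p}/\sqrt{p!}$ span a dense subspace of $\mathcal F$. For $h\in U(M)$ and $u\in U(\mathcal H)$ they satisfy

$$
(e^A,e^B)=e^{\operatorname{tr}B^*A},\qquad \omega(h)e^A=e^{Ah^{-1}},\qquad u\cdot e^A=e^{uA}.
$$

For $v,w\in V_\pi$, identity (2) therefore gives

$$
(e^A\otimes v,\;e^B\otimes w)_0=(I(B^*A)v,w)=c\,(S(A)v,\,S(B)w).
$$

The form (1) is bounded, so

$$
e^A\otimes v\longmapsto\sqrt c\;S(A)v
$$

defines an isometry $\operatorname{Ind}\pi\to\mathcal H^{\mathsf m}$. It intertwines $U(\mathcal H)$ because $S(uA)=S(u)S(A)$. It is onto because $S(A)[e_1,\dots,e_\ell]=[Ae_1,\dots,Ae_\ell]$. ∎

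## 3. Proof of Theorem B(i)

### The two representations

Let $\mathcal H=\mathbb C^k$ and $\mathfrak g=\mathfrak{gl}_{M+N}(\mathbb C)$. Let $K\subset G$ be the preimage of $U(M)\times U(N)$, with complexified Lie algebra $\mathfrak k$. Indices run over $a,b\le k$, $\ i,i'\le M$ and $j,j'\le N$.

In the Fock model, $L=\mathbb C[x_{ai},y_{aj}]$, and each variable is adjoint to the corresponding derivative. The completion of $L$ is

$$
\mathcal F=\exp(\mathcal H\otimes\mathbb C^M)\otimes\overline{\exp(\mathcal H\otimes\mathbb C^N)}.
$$

The group $K$ acts on the first factor as in §2, twisted by the character $\det^{-k}$ of $U(M)$. On the second factor it acts by the conjugate of the action in §2. The remaining generators of $\mathfrak g$ act by

$$
\omega(E_{M+j,i})=r_{ij}:=\sum_a x_{ai}y_{aj},\qquad
\omega(E_{i,M+j})=-r_{ij}^*=-\sum_a\partial_{x_{ai}}\partial_{y_{aj}}.
$$

One copy of $U(k)$ acts on each factor of $\mathcal F$. Both copies commute with $K$, and their generators $E_{ab}$ act by

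$$
P_{ab}=\sum_i x_{ai}\partial_{x_{bi}},\qquad Q_{ab}=-\sum_j y_{bj}\partial_{y_{aj}}.
$$

The diagonal copy of $U(k)$ commutes with $G$. In the notation of [L], its action is $U_{L,\mathrm{sq}}$, and $\omega=U_{R,\mathrm{sq}}^{-1}$.

The centre of $K$ detects the degrees in $x$ and $y$. So $\omega$ has finite $K$-multiplicities, and $L$ is its space of $K$-finite vectors, which is the domain chosen in [L]. Let

$$
L_0=\{\psi\in L: r_{ij}^*\psi=0\text{ for all }i,j\}
$$

be the $K$-stable space of harmonic polynomials.

Let $W$ be the space of $K$-finite vectors of $\pi$. That $\pi$ has highest weight $\lambda$ means that $W=U(\mathfrak g)\tau$, where $\tau$ is an irreducible $K$-module of highest weight $\lambda$ annihilated by all $E_{M+j,i}$. Put

$$
\mathcal N=\mathfrak g\cdot(L\otimes W),\qquad Z=(L_0\otimes\tau)^K .
$$

### Step 1. $L\otimes W=Z+\mathcal N$.

Modulo $\mathcal N$ we have $\psi\otimes Xw\equiv-X\psi\otimes w$ for $X\in\mathfrak g$. So every vector is congruent to one in $L\otimes\tau$.

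Taking orthogonal complements in each degree gives $L=L_0\oplus\sum_{i,j}r_{ij}L$. For $v\in\tau$ we have

$$
r_{ij}\psi\otimes v=E_{M+j,i}(\psi\otimes v)\in\mathcal N .
$$

So every vector is congruent to one in $L_0\otimes\tau$.

This last space is a sum of irreducible $\mathfrak k$-modules. Each nontrivial one, say $Y$, satisfies $Y=\mathfrak kY\subset\mathcal N$. The trivial ones span $Z$.

### Step 2. $Z$ is the stated Young product, or zero in the other cases.

Suppose $(L\otimes\tau)^K\ne0$. Then $\tau^*$ embeds in $L$, so $-\lambda$ is a weight of $L$. Monomials have weights $(-k-p_1,\dots,-k-p_M;\,q_1,\dots,q_N)$ with integers $p_i,q_j\ge0$. Hence $Z=0$ unless $\mathsf m$ and $\mathsf n$ are partitions, which we now assume.

Then $\tau=\bigl(\det^k\otimes(\mathbb C^M)^{\mathsf m}\bigr)\otimes\overline{(\mathbb C^N)^{\mathsf n}}$, and the determinants cancel in $\mathcal F\otimes\tau$. Invariant vectors have fixed degrees, so they lie in $L\otimes\tau$. Theorem A and its complex conjugate therefore give

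$$
(L\otimes\tau)^K\cong\mathcal H^{\mathsf m}\otimes\overline{\mathcal H^{\mathsf n}}
\quad\text{as }U(k)\times U(k)\text{-modules}. \tag{3}
$$

This is zero if $\ell(\mathsf m)>k$ or $\ell(\mathsf n)>k$. Otherwise it is $U_\alpha\otimes U_\beta$, where

$$
\alpha=(m_1,\dots,m_{\ell(\mathsf m)},0,\dots,0),\qquad
\beta=(0,\dots,0,-n_{\ell(\mathsf n)},\dots,-n_1).
$$

Consider the operator

$$
\Omega=\sum_{i,j}r_{ij}r_{ij}^*
=\sum_{a,b,i,j}x_{ai}y_{aj}\partial_{x_{bi}}\partial_{y_{bj}}
=-\sum_{a,b}P_{ab}Q_{ba}.
$$

The first expression shows that $\ker\Omega=L_0$. So $Z$ is the kernel of $\Omega$ on (3). The last expression shows that $2\Omega$ is the sum of the Casimir operators of the two copies of $U(k)$, minus that of the diagonal copy. On a constituent $U_\gamma\subset U_\alpha\otimes U_\beta$ we thus have

$$
2\Omega=c(\alpha)+c(\beta)-c(\gamma)
=-2\langle\alpha,\beta\rangle+\langle\alpha+\beta-\gamma,\;\alpha+\beta+\gamma+2\rho\rangle. \tag{4}
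$$

Both terms on the right are nonnegative. The first vanishes exactly when $\alpha$ and $\beta$ have disjoint supports, that is, when $\ell(\mathsf m)+\ell(\mathsf n)\le k$. The second pairs a sum of positive roots with a strictly dominant weight, so it vanishes exactly when $\gamma=\alpha+\beta$.

Hence $Z\cong U_{\alpha+\beta}$ if $\ell(\mathsf m)+\ell(\mathsf n)\le k$, and $Z=0$ otherwise.

### Step 3. Every vector of $L\otimes V_\pi$ lies in $Z$ modulo null vectors.

The form (1) is Hermitian because $G$ is unimodular. Call $\Psi$ *null* if $(\Psi,\Phi)_0=0$ for all $\Phi$.

Each $\Psi\in L\otimes V_\pi$ lies in $Y\otimes V_\pi$ for some finite-dimensional $K$-stable $Y\subset L$. Its $K$-average is a $K$-map $Y^*\to V_\pi$, and so lies in $Y\otimes W$. By Fubini's theorem and invariance of Haar measure, $\Psi$ differs from this average by a null vector.

By Step 1 it remains to show that $\mathcal N$ is null. For $\Psi\in L\otimes W$ and $X$ in the real Lie algebra of $G$,

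$$
(R(g\exp X)\Psi,\Phi)-(R(g)\Psi,\Phi)=\int_0^1(R(g\exp tX)\,X\Psi,\Phi)\,dt.
$$

Since $X\Psi\in L\otimes W$, we may integrate over $G$ and apply Fubini's theorem. This gives $0=(X\Psi,\Phi)_0$.

In particular, $\operatorname{Ind}\pi=0$ when $Z=0$.

### Step 4. If $Z\neq0$, the form is positive definite on $Z$.

The form is $U(k)$-invariant and $Z$ is irreducible. So on $Z$ it is a real multiple of the inner product. By Step 3 it suffices to find one vector $\Psi\in L\otimes V_\pi$ with $(\Psi,\Psi)_0>0$.

Write $\mathfrak g=\mathfrak n^-\oplus\mathfrak t\oplus\mathfrak n^+$, where $\mathfrak t$ is the diagonal subalgebra and $\mathfrak n^+$ is spanned by the positive root vectors of $\mathfrak k$ and the $E_{M+j,i}$. Let $v\in\tau$ be a unit highest weight vector.

Since $Z\ne0$, there is an isometric $K$-embedding $\tau\to\overline{L_0}$. Let $\bar\psi$ be the image of $v$. In the conjugate representation $\bar\omega$ we have $\bar\omega(E_{M+j,i})\bar\psi=-\overline{r_{ij}^*\psi}=0$. So $v$ and $\bar\psi$ are both unit vectors of weight $\lambda$ annihilated by $\mathfrak n^+$.

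For any such vector $\zeta$ in a unitary representation, the numbers $(u\zeta,\zeta)$ with $u\in U(\mathfrak g)$ depend only on $\lambda$. Indeed,

$$
U(\mathfrak g)=U(\mathfrak t)\oplus\bigl(\mathfrak n^-U(\mathfrak g)+U(\mathfrak g)\mathfrak n^+\bigr),
$$

and the second summand contributes zero because taking adjoints exchanges $\mathfrak n^-$ and $\mathfrak n^+$.

Thus the functions $(\pi(g)v,v)$ and $\overline{(\omega(g)\psi,\psi)}$ have the same Taylor series at the identity. They are analytic by (F2), and $G$ is connected, so they are equal. Therefore

$$
(\psi\otimes v,\psi\otimes v)_0=\int_G|(\pi(g)v,v)|^2\,dg>0 .
$$

It follows that (1) is positive semidefinite and that $\operatorname{Ind}\pi\cong Z$. Step 2 completes the proof. ∎

**Remark.** Steps 1 and 2 need no convergence and use only the action of $\mathfrak g$. In the vanishing cases they show that $L\otimes W=\mathcal N$. So the vanishing statement holds even where (1) diverges, and on infinite covers, for any regularized form on $L\otimes W$ that annihilates the constraints $\mathcal N$.

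## 4. Proof of Theorem B(ii)

This is the standard estimate for oscillator matrix coefficients; compare [Li1]. Put $s=\min(M,N)$ and

$$
a_t=\exp\sum_{i\le s}t_i(E_{i,M+i}+E_{M+i,i}),\qquad t_1\ge\dots\ge t_s\ge0 .
$$

Then $G=\bigcup_t Ka_tK$. In these coordinates Haar measure has density proportional to

$$
\prod_{i<i'}\sinh^2(t_i-t_{i'})\sinh^2(t_i+t_{i'})\;\prod_i\sinh^{2|M-N|}(t_i)\sinh(2t_i)
\;\le\; e^{2(M+N-1)\sum t_i}.
$$

The generator of the $t_i$-flow is $r_{ii}-r_{ii}^*$, a sum of $k$ terms of the form $xy-\partial_x\partial_y$. In the variables $z_\pm=(x\pm y)/\sqrt2$, each term equals

$$
\tfrac12(z_+^2-\partial_{z_+}^2)-\tfrac12(z_-^2-\partial_{z_-}^2).
$$

Passing to the Schrödinger model sends $z$ to $(q-\partial_q)/\sqrt2$, sends $\partial_z$ to $(q+\partial_q)/\sqrt2$, and sends polynomials to Schwartz functions. It turns $\tfrac12(z^2-\partial_z^2)$ into the dilation generator $-(q\partial_q+\tfrac12)$. So $\omega(a_t)$ is a unitary dilation which, for each $i$, rescales a separate set of $2k$ variables by factors $e^{\pm t_i}$.

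For Schwartz functions $f_1,f_2$ of one variable,

$$
\Bigl|\int e^{t/2}f_1(e^tq)\overline{f_2(q)}\,dq\Bigr|
\le e^{-|t|/2}\max\bigl(\|f_1\|_1\|f_2\|_\infty,\;\|f_1\|_\infty\|f_2\|_1\bigr).
$$

Vectors of $L$ are finite sums of products of such functions, and they are $K$-finite. Hence, for $\psi,\varphi\in L$,

$$
|(\omega(g)\psi,\varphi)|\le C_{\psi,\varphi}\,e^{-k\sum t_i}\qquad(g\in Ka_tK).
$$

These coefficients therefore lie in $L^p(G)$ whenever $pk>2(M+N-1)$. Taking $p=2$ and using (F2) and Cauchy–Schwarz gives the first assertion. Taking $p=1$ gives the second. ∎

**Remark.** This also repairs a step in [L], where convergence is deduced from an inclusion of Harish-Chandra's Schwartz space in $L^1(G)$. That inclusion is false. For $(M,N,k)=(1,2,4)$, the vacuum coefficient $(\cosh t)^{-4}$ is not integrable against $\sinh^2t\,\sinh 2t\,dt$. Square integrability of the two factors is what is needed.

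## Appendix. The classical counterpart

The remaining theorem of [L], Theorem 5, realizes coadjoint orbits as reduced spaces. It is not used above. For completeness we give a direct proof.

Let $\eta=\operatorname{diag}(1_M,-1_N)$, and let $D$ be a real diagonal matrix with sign $\eta$. Give $\operatorname{Hom}(\mathbb C^{M+N},\mathcal H)$ the symplectic form $\sigma(A,B)=-2\operatorname{Im}\operatorname{tr}(\eta B^*A)$. The level set at $D$ of the $U(M,N)$ momentum map is $\Sigma=\{A:A^*A=|D|\}$. The stabilizer $G_D$ of $D$ consists of the unitary matrices commuting with $D$. Let $\mathcal O$ be the coadjoint orbit of $U_0(\mathcal H)$ whose nonzero eigenvalues are those of $D$, embedded in the trace class as in [L].

**Claim.** *The map $J(A)=A\eta A^*$ induces a symplectomorphism $\Sigma/G_D\to\mathcal O$.*

*Proof.* At an injective $A$, the map $A\mapsto A^*A$ is a submersion to the Hermitian matrices. So $\Sigma$ is a manifold, and the compact group $G_D$ acts freely on it.

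Write $A=V|D|^{1/2}$ with $V$ an isometry, so that $J(A)=VDV^*$. By the spectral theorem, the polynomial map $J$ sends $\Sigma$ onto $\mathcal O$, and its fibres are the $G_D$-orbits.

For each distinct eigenvalue $\mu$ of $D$, choose a real polynomial $p_\mu$ equal to $1$ at $\mu$ and to $0$ on the rest of $\operatorname{spec}D\cup\{0\}$. For $\varrho\in\mathcal O$ near $\varrho_0=V_0DV_0^*$, put

$$
T=\sum_\mu p_\mu(\varrho)\,V_0\,p_\mu(D).
$$

Then $\varrho T=TD$, so $T^*T$ commutes with $D$. Also $T=V_0$ at $\varrho_0$. Hence $\varrho\mapsto T(T^*T)^{-1/2}|D|^{1/2}$ is a smooth local section of $J$, and the induced bijection is a diffeomorphism.

Finally, $J$ is equivariant, and every tangent vector to $\Sigma$ at $A$ has the form $YA$ with $Y$ skew-adjoint of finite rank. We have $\sigma(YA,Y'A)=i\operatorname{tr}\bigl(J(A)[Y,Y']\bigr)$, which is the orbit's symplectic form. ∎
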